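\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Omori exponent in the Olami-Feder-Christensen model with structural relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Olami-Feder-Christensen model with random thresholds and structural relaxation produces aftershocks whose rate decays roughly as $t^{-p}$. However, $p$ has been known only from simulations and from an approximate argument that underestimates it. I calculate $p$ exactly in the two-dimensional model, keeping all cascades and all secondary triggering. The main shock is represented by the Gaussian stress field of a slip with roughness exponent $0<\zeta<2$, and the mean stress is assumed to satisfy an explicit stability condition. I prove that $p=2-\zeta/2+\theta$, where $\theta$ is the persistence exponent of the diffusion equation in dimension $4-2\zeta$. The law holds at all large times in the conservative case, and otherwise up to a time that diverges as that case is approached. For self-similar slip ($\zeta=1$) the result is $p=27/16$, instead of the previous estimate $3/2$. The classical value $p=1$ is recovered as $\zeta\to2$.
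\end{abstract}
\maketitle

\section{Introduction}

Simple dynamical models of a fault are useful to the extent that the statistical laws of seismicity can be deduced from their rules. One of these laws is that of Omori. It says that the rate of aftershocks at a time $t$ after a large earthquake decays as $t^{-p}$, with $p$ usually between 0.9 and 1.5 \cite{utsu}. Neither the spring-block model of Burridge and Knopoff \cite{bk} nor the automaton that Olami, Feder, and Christensen (OFC) \cite{ofc} derived from it has a mechanism that keeps producing events once loading is stopped.

Jagla \cite{j10} (see also Ref.~\cite{jk}) supplied such a mechanism by giving the OFC model random thresholds and letting the stress diffuse between events. His simulations show a realistic Gutenberg-Richter law, velocity weakening, and aftershocks, for which he fitted $p\simeq1.1$ with the loading switched off. This model and its viscoelastic relatives have since been studied numerically and in mean field \cite{ajr,jlr,dlw,landes}. Omori laws have also been derived in other settings, starting from rate-and-state friction \cite{dieterich} or from a generalized viscoelastic response in mean field \cite{baro}.

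The closest work to the present one is Ref.~\cite{j14}, also by Jagla, which treats an interface with the same diffusive relaxation. There the main shock leaves a self-affine slip of roughness $\zeta$, and the aftershock rate is identified with the growth rate of the record value of the local stress. I take both ideas from that paper. Two approximations then lead to
\begin{equation}
p=2-\zeta/2 .\label{old}
\end{equation}
The first is that the stress at each site is monotonic in time. The second is that aftershocks do not change the stress. Removing the first one numerically gave exponents larger by about 0.15, and full simulations gave $p\simeq2$ where Eq.~(\ref{old}) gives about 1.6. To my knowledge the correct exponent has not been found.

Here I remove both approximations. The missing term in Eq.~(\ref{old}) turns out to be the persistence exponent of the diffusion equation \cite{pers}, which governs the probability that a diffusing random field keeps its sign at a given point. Records and persistence are known to be related in other problems \cite{molchan}. The main difficulty in this one is that every aftershock changes the local stress by an amount of order one, while the fluctuations that trigger late aftershocks tend to zero.

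Section II defines the model and the assumptions. The result and its proof are in Section III. Section IV discusses how the exponent depends on the roughness and on the relaxation mechanism. Section V gives a qualitative picture, the limits of the result, and the conclusions.

\section{The model, the assumptions, and their justification}

The system is an $L\times L$ square lattice with periodic boundary conditions. I describe in turn the dynamics, the initial state, and the condition on the mean stress.

1) {\em Dynamics:} This is the dynamics of Ref.~\cite{j10}. Site $x$ has a stress $u_x$ and a sequence of thresholds $f_{x,0},f_{x,1},\dots$. All thresholds are independent Gaussian variables with mean $\mu$ and standard deviation $\sigma>0$. When $u_x$ reaches the current threshold the site discharges: $u_x$ drops by 1, each of the four neighbors gains $\alpha\le1/4$, and the next threshold is drawn. The stress lost in a discharge is $k=1-4\alpha$.

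An event is an instantaneous cascade of discharges. Its outcome does not depend on their order, since a discharge never stabilizes another site. I organize it in rounds, in each of which every unstable site discharges once. Between events,
\begin{equation}
\frac{du_x}{dt}=R(\nabla^2u)_x+V,
\end{equation}
with $\nabla^2$ the lattice Laplacian. I take $R=1$ and stop the loading ($V=0$), as was done in Ref.~\cite{j10} to measure $p$.

2) {\em State left by the main shock:} A slip with power spectrum $|q|^{-2-2\zeta}$ produces, through its Laplacian, a stress with spectrum $|q|^{2-2\zeta}$ \cite{j14}. To describe the interior of a large rupture I take $u(0)$ Gaussian and independent of the thresholds, with zero mean and
\begin{equation}
\langle u_x(0)u_y(0)\rangle=\frac{A}{L^2}\sum_{q\ne0}\omega_q^{1-\zeta}e^{iq\cdot(x-y)},\qquad \omega_q=4-2\cos q_1-2\cos q_2 .\label{spec}
\end{equation}
Here $0<\zeta<2$, and the amplitude $A>0$ is arbitrary. Sites that are initially unstable discharge at $t=0$. The zero mean is only a choice of origin, so $\mu$ is the mean threshold minus the mean stress. I write
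\begin{equation}
\beta=1-\zeta/2,\qquad 0<\beta<1 .
\end{equation}

3) {\em Stability:} Activity cannot be expected to die out if the mean stress is too high, so some condition is needed. Let $G_s(y)$ be the heat kernel of the infinite lattice, and write $z_\pm=\max(\pm z,0)$. One discharge never raises the stress at a displacement $y$ by more than
\[
\psi(y)=\tfrac14\sup_s[\nabla^2G_s(y)]_+ .
\]
The sum $\Psi=\sum_y\psi(y)$ is less than 5 \cite{note}. I assume that for some $K>0$
\begin{equation}
\Lambda\equiv\frac{1/2+\langle f_-\rangle}{K}+P(f\le K)+h\Psi<1 .\label{cond}
\end{equation}
Here $h$ is the threshold density at $K$ divided by $P(f>K)$. For a Gaussian, this is the largest hazard rate at or below $K$. The number $\Lambda$ will play the role of a bound on the branching ratio of late discharges.

The condition does not involve $A$, $\zeta$ or $\alpha$, and for every $\sigma$ it holds once $\mu$ is large enough. For $\sigma=1$ it holds for $\mu\ge3$ (take $K=1$). For $\sigma\ge11$ it holds already at $\mu=\sigma$ (take $K=\sigma$). Since $\mu\ge KP(f>K)-\langle f_-\rangle$, it implies $\mu>1/2$.

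\section{Results}

Let $Y(\tau)$ be the centered stationary Gaussian process with covariance $[\cosh(\tau/2)]^{-2\beta}$. In logarithmic time, this is the normalized solution at one point of the diffusion equation in dimension $4\beta$ with white initial data. Dembo and Mukherjee (Lemma 1.1 and Remark 1.2 of Ref.~\cite{dm}) proved that
\begin{equation}
\theta=-\lim_{\tau\to\infty}\frac1\tau\ln P\Big(\max_{[0,\tau]}Y\le\delta_\tau\Big)\label{theta}
\end{equation}
exists, is the same for every choice of $\delta_\tau\to0$, and satisfies $0<\theta\le\beta$. For $\beta=1/2$ it equals $3/16$ \cite{ps,ftz}.

Let ${\cal N}(t)$ be the mean number of events per site in the interval $(t,2t]$. An Omori law with exponent $p$ corresponds to ${\cal N}\sim t^{1-p}$. The main result is the following.

\medskip
{\em Assume Eq.~(\ref{cond}), and fix $\gamma\in(\beta,1)$ and $\delta>0$. For all sufficiently large $t$, all $0\le k\le t^{-\gamma}$, and all $L$ sufficiently large depending on $t$,
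\begin{equation}
t^{1-p-\delta}\le{\cal N}(t)\le t^{1-p+\delta},\qquad p=1+\beta+\theta=2-\frac\zeta2+\theta .\label{main}
\end{equation}
The same bounds hold for the mean number of discharges per site. In particular, $p=27/16$ for $\zeta=1$.}
\medskip

The proof has seven steps. The first three show that no site discharges very often. The fourth bounds secondary triggering. The fifth gives the upper bound in Eq.~(\ref{main}), and the last two give the lower bound.

\medskip
1) {\em Notation and typical disorder:} I regard all fields as periodic functions on the infinite lattice. The dynamics is followed up to a large time $T$. Constants $C,c>0$ may change from line to line, and never depend on $t$, $T$, $L$ or $k$. I fix a small $\epsilon>0$. The notation $X\prec X'$ means $X\le T^{C\epsilon}X'$ for large $T$, with $C$ independent of $\epsilon$. ``Negligible'' means smaller than every power of $1/T$.

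A discharge $d$ has a site $x_d$, a time $s_d$, and a broken threshold $f_d$. The number of discharges at $x$ is $N_x$, and $N_x(s,s']$ counts those in a given interval. Let $g(s)=G_s*u(0)$ be the stress that would exist without discharges. By linearity,
\begin{equation}
u=g+\alpha\nabla^2w-kw,\qquad w_x(s)=\sum_{d:\,s_d\le s}G_{s-s_d}(x-x_d)\ge0 .\label{dec}
\end{equation}
Hence at the site of a discharge, just before its round,
\begin{equation}
\alpha\nabla^2w\ge f_d-g .\label{fire}
\end{equation}

Integration by parts in the Fourier integral for $G$ gives the standard bound on its differences of order $m$, valid for every $n$:
\begin{equation}
|\nabla^mG_s(y)|\le C_{m,n}(1+s)^{-1-m/2}\big(1+|y|/\sqrt{1+s}\big)^{-n}.\label{G}
\end{equation}
It follows that the three kernels
\begin{equation}
\sup_{s\le T}G_s(y),\qquad \sup_{s\le T}s|\nabla^2G_s(y)|,\qquad \kappa(y)=\delta_{y,0}+\int_0^T|\nabla^2G_s(y)|\,ds\label{ker}
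\end{equation}
have total mass at most $C\ln T$, and decay faster than any power of $|y|/\sqrt T$. The kernel $\kappa$ bounds the total variation in time of the contribution of one discharge to $w$.

At most $CL^2\omega$ nonzero modes have $\omega_q\le\omega$. So $\partial_s^mg_x(s)$ has standard deviation at most $C(1+s)^{-\beta-m}$, uniformly in $L$. Call an interval $2^j\le1+s\le2^{j+1}$ a block. The maximum of a process on a block is bounded by its initial value plus the integral of the modulus of its derivative. The maxima of $g_x$ and $\dot g_x$ on a block therefore have Gaussian tails on the scales just given. A union bound over blocks and sites shows that
\begin{equation}
\|g\|=\sup_{x,s}\frac{(1+s)^\beta\,[\,|g_x(s)|+(1+s)|\dot g_x(s)|\,]}{(2+s+|x|)^{\epsilon/2}}
\end{equation}
has a Gaussian tail, uniformly in $L$. All bounds on maxima of Gaussian processes below are obtained in this way.

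Put $b_x=(T+|x|)^\epsilon$ and $\mu_0=(\mu-1/2)/3>0$. I call $g$ regular if $\|g\|\le T^{\epsilon/4}$. Then
\begin{equation}
|g_x(s)|+(1+s)|\dot g_x(s)|\le b_x(1+s)^{-\beta}\qquad\text{for }s\le2(T+|x|).\label{reg}
\end{equation}
I call the thresholds regular if, at every $x$,
\begin{equation}
|f_{x,n}|\le b_x\ \text{ for } n\le T+|x|,\qquad \sum_{n<m}f_{x,n}\ge(\mu-\mu_0)m-b_x\ \text{ for all } m.\label{regf}
\end{equation}
The second condition fails at $x$ with probability at most $e^{-2\mu_0b_x/\sigma^2}$. Thus both kinds of regularity fail with negligible probability.

\medskip
2) {\em A local energy inequality:} Let a field $W$ obey the heat equation between events, and jump by $\chi_d=\chi(s_d)\in[0,1]$ at the site of each discharge. For summable weights $\eta_x\ge0$ define
\[
E=\frac\alpha2\sum_{\langle xy\rangle}\frac{\eta_x+\eta_y}2\,(W_x-W_y)^2 .
\]
Let $\eta'_x$ be the maximum of $|\eta_x-\eta_y|$ over the neighbors $y$. Let $D_x$ be the maximum of $1+|W_x-W_y|$ over neighbors and times, and $U_x$ the total variation of $W_x$ in time. Then
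\begin{equation}
\sum_d\eta_{x_d}\chi_d\Big[\alpha(\nabla^2W)_{x_d}-\frac{\chi_d}2\Big]\le E_{\rm initial}+\sum_x\eta'_xD_xU_x ,\label{energy}
\end{equation}
where $\nabla^2W$ is evaluated just before the round of $d$.

To see this, note that $\partial E/\partial W_x$ differs from $-\alpha\eta_x(\nabla^2W)_x$ by at most $\eta'_x(D_x-1)/2$. During relaxation this gives $dE/dt\le\sum_x\eta'_xD_x|\dot W_x|$. In a round, the part of the change of $E$ that is quadratic in the jumps is at most $\chi_d^2(\eta_{x_d}/2+\eta'_{x_d}/4)$ per discharge. Adding the linear part, summing over rounds, and using $E\ge0$ at the end gives Eq.~(\ref{energy}).

\medskip
3) {\em No site discharges very often:} I claim that if $g$ and the thresholds are regular and $T$ is large, then up to time $T$
\begin{equation}
N_x\le b_x^{C_0}\quad\text{for all }x,\qquad C_0=27+36/\beta .\label{apriori}
\end{equation}
This step only needs $\mu>1/2$, $\alpha\ge1/8$, and $C_0\epsilon<1/2$.

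Put $M_x=b_x^{3+4/\beta}$ and $\ell_x=M_x^4$, and consider the property
\begin{equation}
\sum_{|y-x|\le\ell_x}N_y\le M_x\ell_x^2\qquad\text{for all }x,\label{boot}
\end{equation}
which implies Eq.~(\ref{apriori}). One round adds at most $C\ell_x^2\ll M_x\ell_x^2$ to the sum. By induction on rounds, it is enough to show that as long as Eq.~(\ref{boot}) holds, it also holds with $M_x/2$ in place of $M_x$.

Fix $x$ and drop the subscript from $b$, $M$ and $\ell$. We have $b_y/b_x\le[1+|x-y|/(T+|x|)]^\epsilon$ and $\ell\ll T+|x|$. The dependence of these quantities on position therefore only changes constants in the sums below.

First, the stress is bounded. In a round, a site that discharges gains no stress and ends at or above $-b_y-1$. A site that does not discharge loses no stress and ends below $b_y+1$. The function $\Gamma=1+2(T^2+|y|^2+4s)^{\epsilon/2}$ exceeds $b_y+1$, and by concavity $\partial_s\Gamma\ge\nabla^2\Gamma$. So $|u|\le\Gamma$ is preserved by rounds and, by the maximum principle, by relaxation. Hence $|u_y-g_y|\le Cb_y$.

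Second, the gradient of $w$ is bounded. At any fixed time, Eq.~(\ref{dec}) gives the identity
\[
w=e^{-k\ell/\alpha}G_\ell*w-\frac1\alpha\int_0^\ell e^{-kr/\alpha}\,G_r*(u-g)\,dr .
\]
With Eqs.~(\ref{G}) and (\ref{boot}), this yields
\[
|\nabla w|_x\le C\sum_y\frac{N_y}{(\sqrt\ell+|x-y|)^3}+Cb\sqrt\ell\le CM\sqrt\ell .
\]

Third, put $\tau=b^{2/\beta}$ and $Z(s)=-\alpha^{-1}\int_s^{s+\tau}g(s')\,ds'$. This field obeys the heat equation, and $\alpha\nabla^2Z=g(s)-g(s+\tau)$. Within distance $3\ell$ of $x$, Eq.~(\ref{reg}) shows that $|g(s+\tau)|\le\mu_0$, and that $|Z|$ and its total variation are at most $Cb\tau$.

Now apply Eq.~(\ref{energy}) to $W=w+Z$ with $\chi=1$. Take $\eta=1$ within distance $\ell$ of $x$, decreasing linearly to zero at distance $2\ell$. By Eq.~(\ref{fire}), each bracket is at least $f_d-\mu_0-1/2$. By Eq.~(\ref{regf}), the left side is then at least $\sum_y\eta_y(\mu_0N_y-b_y)$. On the right side, $E_{\rm initial}\le Cb^2\tau^2\ell^2$, $\eta'\le1/\ell$ and $D\le CM\sqrt\ell$. By Eqs.~(\ref{ker}) and (\ref{boot}), the sum of $U_y$ over the support of $\eta'$ is at most $CM\ell^2\ln T$. Altogether,
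\[
\sum_{|y-x|\le\ell}N_y\le C\ell^2\big(b^2\tau^2+M^2\ell^{-1/2}\ln T\big)=C\ell^2\big(M/b+\ln T\big)\le\tfrac12M\ell^2 .
\]
This proves Eq.~(\ref{apriori}).

The same argument applies with $2T,4T,\dots$ in place of $T$. It shows that the number of discharges in a finite time is almost surely finite. It also shows that irregular disorder contributes negligibly to all averages below, including averages at fixed regular $g$. I will therefore use bounds that hold for regular disorder inside these averages.

From now on $T\le2t$, so that $k\le2T^{-\gamma}$. For regular disorder, $|x|\le2T^2$, and times up to $T$, Eq.~(\ref{apriori}) has three consequences.

(a) $w_x\prec1$, by Eq.~(\ref{ker}).

(b) The discharges that are more than a time $\tau\ge1$ in the past contribute to $u_x$ an amount of modulus $\prec1/\tau+k$. Indeed, $\sum_y\sup_{s\ge\tau}|\nabla^2G_s(y)|\le C/\tau$.

(c) The time average of $u_x-g_x$ over any interval of length $\tau$ has modulus $\prec1/\tau+k$. Indeed, the integral of $(\nabla^2w)_x$ over the interval is the increment of $w_x-N_x$.

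\medskip
4) {\em Secondary triggering:} Fix a regular $g$ and average over thresholds only. Let $\nu_x(s)=\langle N_x(s,T]\rangle$. Choose constants $\Lambda'$ and $\lambda$ with $\Lambda<\Lambda'<\lambda^4<1$, and put
\[
a=a(s)=T^{C_1\epsilon}s^{-\beta},\qquad s_*=T^{2C_1\epsilon/\beta}.
\]
Consider $s_*\le s\le T$, for which $a\to0$ as $T\to\infty$. For $C_1$ large enough, $a$ exceeds the sum of $|g|$ after time $\lambda^2s$ and of the errors $\prec1/s+k$ that occur in this step.

Let $m_x(s)$ be the largest stress withstood so far by the threshold present at $x$ at time $s$, and define
\[
\pi_x(s)=P\big(m_x(s)<a(s)\big).
\]
Call a threshold old if it was drawn no later than $\lambda^2s$, and young otherwise. By (c), an old threshold that survives until $\lambda s$ has withstood a stress of at least $-a$. I divide the discharges in $(s,T]$ into three classes, with mean numbers $\nu^{\rm I}$, $\nu^{\rm II}$ and $\nu^{\rm III}$.

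Class I breaks a young threshold $f\le K$. Whether and when a threshold is drawn does not depend on its own value. Therefore
\begin{equation}
\nu^{\rm I}\le P(f\le K)\,\nu(\lambda^2s).\label{c1}
\end{equation}

Class II breaks an old threshold $f\le K$. With all other thresholds fixed, the evolution does not depend on $f$ until the record stress at its site reaches $f$. For any two record values $m<m'$,
\[
P\big(m<f\le\min(m',K)\big)\le h\int_m^{m'}P(f>v)\,dv=h\,\big\langle[\min(f,m')-m]_+\big\rangle .
\]
So $\nu^{\rm II}_x$ is at most $h$ times the mean increase, during $(s,T]$, of the record withstood by the old threshold at $x$. By (b), throughout this interval $u_x\le a+\sum_y\psi(x-y)N_y(\lambda s,T]$. The record starts from $m_x(s)\ge-a$. Hence
\begin{equation}
\nu^{\rm II}\le2ha\,\pi(s)+h\,\psi*\nu(\lambda^2s).\label{c2}
\end{equation}

Class III breaks a threshold $f>K$. Let $\chi$ be zero before $\lambda s$, one after $s$, and linear in between. Let $W$ be the sum in Eq.~(\ref{dec}) with each term multiplied by $\chi_d$. Then $E_{\rm initial}=0$, $D\prec1$ by (a), and $U\le\kappa*N(\lambda s,T]$. The slope of $\chi$ is at most $C/s$, so the second kernel in Eq.~(\ref{ker}) gives $|\nabla^2W-\chi\nabla^2w|\prec1/s$. By Eq.~(\ref{fire}), a discharge after $\lambda s$ thus contributes at least $\eta_{x_d}(\chi_d^2f_d-1/2-a)$ to the left side of Eq.~(\ref{energy}).

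We have $\chi_d^2f_d\ge K$ in class III, and $\chi_d^2f_d\ge-(f_d)_-$ always. The mean of $\sum(f_d)_-$ over young thresholds is at most $\langle f_-\rangle\nu(\lambda^2s)$, and the old ones that enter have $f_-\le a$. Take for the weights the translates of $\eta(y)\propto(1-|y|/\ell)_+$, normalized to unit mass, now with $\ell=T^{C_1\epsilon}$. Then $\eta'\le(C/\ell)\,\varrho*\eta$, where $\varrho$ is the uniform distribution on a disc of radius $3\ell$. We obtain
\begin{equation}
K\,\eta*\nu^{\rm III}\le\big(\tfrac12+\langle f_-\rangle+2a\big)\,\eta*\nu(\lambda^2s)+\frac{CD}{\ell}\,\kappa*\varrho*\eta*\nu(\lambda^2s).\label{c3}
\end{equation}
For $C_1$ large enough, $D\ln T/\ell\to0$.

Add Eqs.~(\ref{c1})--(\ref{c3}), and write $\tilde\nu=\eta*\nu$. Up to a negligible term, for $|x|\le T^2$,
\begin{equation}
\tilde\nu(s)\le Q*\tilde\nu(\lambda^2s)+2h\,a(s)\,\eta*\pi(s).\label{renew}
\end{equation}
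The kernel $Q\ge0$ has mass $\Lambda+o(1)\le\Lambda'$. By Eq.~(\ref{G}), sites farther apart than $T$ influence each other negligibly before time $T$, so $Q$ can be cut off at distance $2T$.

Iterate Eq.~(\ref{renew}) until the time argument falls below $s_*$, where $\tilde\nu\prec1$. This takes $O(\ln T)$ steps, so starting from $|x|\le T$ we stay within $|x|\le T^2$. Because $\Lambda'<\lambda^4$, the remainder is $\prec(s_*/s)^2$ and the source terms form a convergent geometric series. Using only $\pi\le1$ and $\nu\le C\ell^2\tilde\nu$, we find
\begin{equation}
\nu_x(s)\prec s^{-\beta}\qquad(|x|\le T,\ 1\le s\le T)\label{crude}
\end{equation}
for every regular $g$. Thus Eq.~(\ref{old}) holds as a lower bound on $p$.

\medskip
5) {\em The upper bound:} The density of the values $\omega_q$ near zero is $[1+O(\omega)]/4\pi$. As $L\to\infty$, the process $g_0(s)$ therefore converges in law, on bounded intervals, to $\int e^{-\omega s}\sqrt{\rho(\omega)}\,dB(\omega)$. Here $B$ is a Brownian motion and $\rho=(A/4\pi)\,\omega^{2\beta-1}[1+O(\omega)]$ at small $\omega$. With the same $B$, define
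\[
X(s)=\sqrt{A/4\pi}\int_0^\infty e^{-\omega s}\omega^{\beta-1/2}\,dB(\omega).
\]
Its covariance is proportional to $(s+s')^{-2\beta}$, so $s^\beta X(s)$ is a constant times $Y(\ln s)$. The difference $s^\beta(g_0-X)$ and its derivative in $\ln s$ have standard deviation $O(1/s)$. On $[T^{2\epsilon},T]$, this difference exceeds $T^{-\epsilon}$ in modulus only with negligible probability. Equation (\ref{theta}) now gives, for $T^{2\epsilon}\le s_1\le s_2\le T$ and large $L$,
\begin{equation}
P\big(s'^\beta g_0(s')\le T^{-\epsilon}\text{ for all }s'\in[s_1,s_2]\big)\prec(s_1/s_2)^\theta .\label{pers}
\end{equation}

Suppose that $m_0(s)<a(s)$, and that the origin does not discharge in $(r,s]$, where $r\ge1$. Then $u_0<a(s)$ on that interval. For $r\le s'\le s/2$, apply (c) to $[s',s'+\tau]$ with $\tau=s'^{(1+\beta)/2}$, and use the bound (\ref{reg}) on $\dot g$. The result is
\[
s'^\beta g_0(s')\prec(s'/s)^\beta+s'^{-(1-\beta)/2}+s'^{-(\gamma-\beta)} .
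\]
So $g$ satisfies the event in Eq.~(\ref{pers}) with $s_1=rT^{C\epsilon}$ and $s_2=sT^{-C\epsilon}$. This event depends on $g$ alone, and has probability $\prec(r/s)^\theta$. The last bound is trivial if $s_1>s_2$.

Now classify by the interval $(r/2,r]$, with $r=s/2^j$, that contains the last discharge at the origin up to time $s$. The final class, with $2\le r<4$, also includes all earlier times and the case of no discharge. For each regular $g$, Eq.~(\ref{crude}) shows that the class $r$ has probability $\prec r^{-\beta}$. Denoting the average over $g$ by a bar, and using $\theta\le\beta$,
\begin{equation}
\bar\pi(s)\prec\sum_r(r/s)^\theta r^{-\beta}\prec s^{-\theta}.
\end{equation}

Finally, average Eq.~(\ref{renew}) over $g$. By translation invariance,
\[
\bar\nu(s)\le\Lambda'\,\bar\nu(\lambda^2s)+T^{C\epsilon}s^{-\beta-\theta}.
\]
Since $\beta+\theta<2$, the same iteration as before gives $\bar\nu(s)\prec s^{-\beta-\theta}$. Take $s=t$, $T=2t$, and $\epsilon$ small. This is the upper bound in Eq.~(\ref{main}) for discharges, and hence for events.

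\medskip
6) {\em Stress fields that set a late record:} Keep $\epsilon$ small and fixed, and let $\delta$ be a small number. I claim that there is a constant $B_0$ such that, for large $t$ and $L$, the event
\begin{equation}
\|g\|\le B_0,\qquad g_0(2t)-g_0(s)\ge\delta(1+s)^{-\beta}\quad\text{for all }s\le t\label{fav}
\end{equation}
has probability at least $t^{-\theta-C\sqrt\delta}$, with $C$ independent of $\delta$. In this step, negligible refers to powers of $1/t$.

Split $g$ into independent parts $g'+g''$, where $g'$ contains the modes with $t^{-1+2\delta}<\omega_q<t^{-2\delta}$. Let $J=[t^{3\delta},t^{1-3\delta}]$. For any field $z$ write $\hat z(s)=(1+s)^\beta z_0(s)$. Except with negligible probability,
\begin{equation}
|\hat g''|\le\delta/2\ \text{ on }J,\qquad|\hat g'(2t)|\le1,\qquad\|g'\|\le1 .\label{small}
\end{equation}
In the first two cases, the standard deviations are bounded by negative powers of $t$. In the third, the standard deviation of $(1+s)^{\beta+m}\partial_s^mg'_x$ is at most $C\min\{1,[(1+s)t^{-2\delta}]^\beta\}\le C[(1+s)t^{-2\delta}]^{\epsilon/4}$.

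By Eq.~(\ref{theta}), $X\le0$ on $J$ with probability $t^{-(1-6\delta)\theta+o(1)}$. The comparison of step 5 and Eq.~(\ref{small}) then show that $\hat g'\le\delta$ on $J$ with probability at least $t^{-\theta}$. The rest of $[0,2t]$ is covered by $C\delta\ln t$ blocks. For a suitable $C_2$, each of the bounds $|\hat g'|\le C_2$ and $|\hat g''|\le C_2$ holds on any one block with probability at least $1/2$.

I combine these with two standard inequalities. By Slepian's inequality \cite{slepian}, for a centered Gaussian process with nonnegative covariance, the probability of several upper bounds is at least the product of their probabilities. This applies to $g'_0$. By the Gaussian correlation inequality \cite{royen}, the same product bound holds for symmetric convex events of any centered Gaussian vector. This applies to the bounds on $|\hat g''|$ outside $J$, together with the event that $\|g''\|$ is below its median. Including Eq.~(\ref{small}), we obtain an event ${\cal A}$ of probability at least $t^{-\theta-C\delta}$ on which $\|g\|\le C$ and
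\[
(1+s)^\beta[g_0(s)-g_0(2t)]\le\begin{cases}3\delta,&s\in J,\\ 3C_2+1,&s\in[0,t]\setminus J.\end{cases}
\]

It remains to shift ${\cal A}$ by a deterministic field. Define
\[
\xi=\sum_{1\le2^j\le2t}c_j2^{j\beta}g_0(2^j),\qquad z_x(s)=-\langle\xi\,g_x(s)\rangle,
\]
with $c_j=C_3\delta$ if block $j$ lies inside $J$, and $c_j=C_3$ otherwise. The covariance $\langle g_0(s)g_0(s')\rangle={\cal C}(s+s')$ is decreasing, and bounds the covariances between different sites in modulus. It obeys ${\cal C}(s)\le C(1+s)^{-2\beta}$. For $s\le4t$ and large $L$ it also obeys $-\dot{\cal C}(s)\ge c(1+s)^{-1-2\beta}$. Summing geometric series gives $\|z\|\le C$ and $\langle\xi^2\rangle\le C\sum c_j^2\le C\delta\ln t$. For $s\le t$ in block $j$, keeping only the term $j$ gives
\[
z_0(2t)-z_0(s)\ge c\,c_j(1+s)^{-\beta}.
\]
So for $C_3$ large, every field in ${\cal A}+z$ satisfies Eq.~(\ref{fav}).

The shifted event has probability $\langle1_{\cal A}\,e^{-\xi-\langle\xi^2\rangle/2}\rangle$. The conditional mean of $\xi$ on ${\cal A}$ is at most $[-2\langle\xi^2\rangle\ln P({\cal A})]^{1/2}$. Jensen's inequality then gives the known shift estimate \cite{ad}
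\[
\sqrt{-\ln P({\cal A}+z)}\le\sqrt{-\ln P({\cal A})}+\sqrt{\langle\xi^2\rangle/2},
\]
which proves the claim.

\medskip
7) {\em The lower bound:} Fix $g$ satisfying Eq.~(\ref{fav}). I first make the neighborhood of the origin quiet, at a cost in probability that does not depend on $t$.

Choose a large time $T_0$ and then a large radius $r$, both independent of $t$. Here $b_y=(T_0+|y|)^\epsilon$. Condition the finitely many thresholds $f_{y,n}$ with $|y|\le r$ and $n\le T_0+|y|$ to take given values in $[b_y/2,b_y]$. For large $T_0$ these values exceed $K$, $\mu$, and $2+\max_{s\le T_0}|g_y(s)|$. They do not spoil Eq.~(\ref{regf}), and they contribute nothing to classes I and II or to $f_-$. So steps 3 and 4 remain valid for $T_0\le T\le2t$, uniformly in $r$.

I claim that, with conditional probability at least $1/2$, neither the origin nor its neighbors discharge up to time $2t$, and
\begin{equation}
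|u_0(s)-g_0(s)|\le\tfrac14\delta(1+s)^{-\beta}\qquad\text{for all }s\le2t .\label{quiet}
\end{equation}

Consider first $s\in[T/2,T]$, with $T=2t/2^j\ge T_0$. By (a), (b) and Eq.~(\ref{G}),
\[
|u_0(s)-g_0(s)|\le T^{C\epsilon-\gamma}+C\sum_{|y|\le T}(1+|y|)^{-4}N_y(T/4,T].
\]
By Eq.~(\ref{crude}), the probability of any discharge in $(T/4,T]$ within distance $T^{\beta/4}$ of the origin is $\prec T^{-\beta/2}$. The remaining terms of the sum have mean $\prec T^{-3\beta/2}$. By Markov's inequality, the claim fails on this time interval with probability $\prec T^{-\beta/2}/\delta$. For large $T_0$, these probabilities add up to less than $1/4$.

Consider next $s\le T_0$. With probability at least $3/4$ the thresholds are regular for $T=T_0$, so $N_y\le b_y^{C_0}$. Apply Eq.~(\ref{energy}) with $W=w$, $\chi=1$ and $\eta_y=e^{-|y|/\sqrt r}$. Each discharge with $|y|\le r$ contributes at least $\eta_y$ to the left side. At fixed $T_0$ the kernel $\kappa$ decays faster than exponentially, so the right side is at most $C(T_0)\,r^{-1/2}\sum_y\eta_yb_y^{C_0}N_y$.

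Since $C_0\epsilon<1/2$, the terms of this sum with $|y|\le r$ are absorbed by the left side when $r$ is large. The terms with $|y|>r$, on both sides, add up to at most $e^{-\sqrt r}$ times a power of $r$. Hence $\sum_{|y|\le r}\eta_yN_y\le e^{-\sqrt r/2}$, and no site within distance $r/3$ discharges up to time $T_0$. By Eqs.~(\ref{G}) and (\ref{apriori}), the effect of the other sites on $u_0$ during $[0,T_0]$ tends to zero as $r\to\infty$. This proves the claim.

Apply the claim with $f_{0,0}=b_0$. It defines an event for all the other thresholds, whose unconditional probability is at least a constant $c>0$. On this event $u_0$ is continuous up to time $2t$, and Eqs.~(\ref{fav}) and (\ref{quiet}) give
\[
u_0(2t)-\max_{s\le t}u_0(s)\ge\tfrac12\delta(1+t)^{-\beta}.
\]
Now let $f_{0,0}$ be random again. Since $u_0(2t)$ is close to zero, $f_{0,0}$ falls in the interval of length $\frac12\delta(1+t)^{-\beta}$ just below $u_0(2t)$ with probability at least $c\,\delta\,t^{-\beta}$. The evolution is then unchanged until relaxation brings $u_0$ to this threshold, which happens in $(t,2t]$. Except for finitely many values of $f_{0,0}$, no other event occurs at that instant. The origin is therefore the epicenter of an event.

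By translation invariance, ${\cal N}(t)\ge c(\delta)\,t^{-\beta-\theta-C\sqrt\delta}$. As $\delta$ is arbitrary, the proof of Eq.~(\ref{main}) is complete.

\section{Dependence on the roughness and on the relaxation mechanism}

The exponent in Eq.~(\ref{main}) depends only on $\zeta$. It is independent of $A$, $\mu$ and $\sigma$ within the range of Eq.~(\ref{cond}). Since $\theta>0$, it is strictly larger than Eq.~(\ref{old}) for every $\zeta$.

The bounds of Ref.~\cite{dm}, together with the value $3/16$, place $\theta$ between $\frac3{16}(2-\zeta)$ and $\frac3{16}\sqrt{2-\zeta}$. This gives the following values.
\begin{center}
\begin{tabular}{ccc}
\hline
$\zeta$ & \quad Eq.~(\ref{old})\quad & Eq.~(\ref{main})\\
\hline
0.75 & 1.625 & $1.83<p<1.86$\\
1 & 1.5 & $p=27/16$\\
1.5 & 1.25 & $1.34<p<1.39$\\
\hline
\end{tabular}
\end{center}
The value $\zeta\simeq0.75$ is that of a two-dimensional interface at depinning, for which Ref.~\cite{j14} measured $p\simeq2$. The value $\zeta=1$ corresponds to uncorrelated stresses, and to the self-similar slip used in kinematic source models \cite{hb}. For these two cases $\theta$ lies between 0.18 and 0.24. It has the sign, and roughly the size, of the discrepancy of 0.15 reported in Ref.~\cite{j14}.

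Reference \cite{dm} also shows that $\theta/\beta\to1$ as $\beta\to0$. Therefore $p-1\simeq2-\zeta$ near $\zeta=2$, which is twice the value given by Eq.~(\ref{old}). In this limit the stress spectrum approaches $|q|^{-2}$, with equal variance in every octave of length, and $p$ approaches the original value of Omori.

Reference \cite{j10} also considered relaxation by $-\nabla^4u$. The free stress is then described by the same process $Y$, with $\beta=(2-\zeta)/4$. This suggests that $p=1+\beta+\theta$ holds again. For $\zeta=0.75$ it would give $1.42<p<1.47$, to be compared with the estimate 1.31 and the measurement $p\simeq1.4$ of Ref.~\cite{j14}. I have not proved this extension, because step 3 uses the maximum principle.

\section{Further analysis and conclusions}

The two contributions to $p-1$ have a simple meaning. Between $t$ and $2t$, relaxation changes a typical local stress by about $t^{-\beta}$. If every site could fail, this would be the number of aftershocks per site, and Eq.~(\ref{old}) would follow. However, a site whose stress was well above the mean at an earlier time has already shown that its threshold is out of reach of the small late fluctuations. Essentially only the sites that have stayed below the mean remain available, and they are a fraction $t^{-\theta}$ of the total. A discharge at time $r$ erases this memory and improves the chances of a site by a factor $r^\theta$. Such discharges have probability at most about $r^{-\beta}$, which is too small to change the exponent.

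The result has three limitations. First, the spectrum (\ref{spec}) is assumed, and not derived for the main shocks that the driven model generates. Second, Eq.~(\ref{cond}) is only a sufficient condition, and I do not claim that it holds in the stationary state under loading. Third, at fixed $k>0$ the proof stops at times of about $k^{-1/\beta}$, beyond which the dissipated stress $kw$ competes with $g$. This time diverges as $\alpha\to1/4$, the same limit in which Ref.~\cite{j10} finds that the cutoff of event sizes diverges. The fit $p\simeq1.1$ of that paper refers to finite, self-generated main shocks at $\alpha=0.244$, and lies outside these hypotheses. I make no statement on the Gutenberg-Richter exponent or on velocity weakening.

In summary, under these hypotheses the Omori law follows from the rules of the two-dimensional OFC model with structural relaxation, with all interactions between aftershocks included. Its exponent is $p=2-\zeta/2+\theta$, which equals $27/16$ for self-similar slip.

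\begin{thebibliography}{99}
\bibitem{utsu} T. Utsu, Y. Ogata, and R. S. Matsu'ura, J. Phys. Earth {\bf 43}, 1 (1995).
\bibitem{bk} R. Burridge and L. Knopoff, Bull. Seismol. Soc. Am. {\bf 57}, 341 (1967).
\bibitem{ofc} Z. Olami, H. J. S. Feder, and K. Christensen, Phys. Rev. Lett. {\bf 68}, 1244 (1992).
\bibitem{j10} E. A. Jagla, Phys. Rev. E {\bf 81}, 046117 (2010); arXiv:0905.0421.
\bibitem{jk} E. A. Jagla and A. B. Kolton, J. Geophys. Res. {\bf 115}, B05312 (2010).
\bibitem{ajr} L. E. Arag\'on, E. A. Jagla, and A. Rosso, Phys. Rev. E {\bf 85}, 046112 (2012).
\bibitem{jlr} E. A. Jagla, F. P. Landes, and A. Rosso, Phys. Rev. Lett. {\bf 112}, 174301 (2014).
\bibitem{dlw} A. Dobrinevski, P. Le Doussal, and K. J. Wiese, arXiv:1304.7219.
\bibitem{landes} F. P. Landes, Ph.D. thesis, arXiv:1508.03548.
\bibitem{dieterich} J. H. Dieterich, J. Geophys. Res. {\bf 99}, 2601 (1994); A. Helmstetter and B. E. Shaw, J. Geophys. Res. {\bf 111}, B07304 (2006).
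\bibitem{baro} J. Bar\'o and J. Davidsen, arXiv:1801.01930.
\bibitem{j14} E. A. Jagla, Phys. Rev. E {\bf 90}, 042129 (2014); arXiv:1408.6773.
\bibitem{pers} S. N. Majumdar, C. Sire, A. J. Bray, and S. J. Cornell, Phys. Rev. Lett. {\bf 77}, 2867 (1996); B. Derrida, V. Hakim, and R. Zeitak, Phys. Rev. Lett. {\bf 77}, 2871 (1996).
\bibitem{molchan} See for instance G. M. Molchan, Commun. Math. Phys. {\bf 205}, 97 (1999), and the review by A. J. Bray, S. N. Majumdar, and G. Schehr, arXiv:1304.1195.
\bibitem{note} For $F(s)=\nabla^2G_s(y)$ we have $\sup F_+\le\frac12[F(0)+\int|\dot F|\,ds]$, and $F(0)$ sums to zero over $y$. Hence $\Psi\le\frac18\int_0^\infty\sum_y|\nabla^4G_s(y)|\,ds$. The kernel $G_s$ is the convolution of four Poisson distributions of mean $s$, one for each lattice direction. By the Cauchy-Schwarz inequality, their first and second differences have absolute sums at most $s^{-1/2}$ and $\sqrt2/s$. So the integrand is at most $\min(64,6/s^2)$, and $\Psi\le\sqrt{24}$.
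\bibitem{dm} A. Dembo and S. Mukherjee, Ann. Probab. {\bf 43}, 85 (2015). Their exponent $b_\alpha$ is the present $\theta$, with their $\alpha+1$ equal to $2\beta$.
\bibitem{ps} M. Poplavskyi and G. Schehr, Phys. Rev. Lett. {\bf 121}, 150601 (2018).
\bibitem{ftz} W. FitzGerald, R. Tribe, and O. Zaboronski, Ann. Probab. {\bf 50}, 2409 (2022); arXiv:2107.14504.
\bibitem{slepian} D. Slepian, Bell Syst. Tech. J. {\bf 41}, 463 (1962).
\bibitem{royen} T. Royen, Far East J. Theor. Stat. {\bf 48}, 139 (2014).
\bibitem{ad} F. Aurzada and S. Dereich, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 49}, 236 (2013).
\bibitem{hb} A. Herrero and P. Bernard, Bull. Seismol. Soc. Am. {\bf 84}, 1216 (1994).
\end{thebibliography}

\end{document}
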